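\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\GN}{\mathbb G_N}
\newcommand{\PN}{\mathbb P_N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\data}{\mathrm{data}}

\title{\bfseries A coherent, robust and efficient posterior under informative sampling via weight-tilted likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayesian procedures for analytic inference under informative sampling have been of two kinds. Coherent ones model the design weight and can be biased when that model is wrong. Robust ones replace the likelihood by a weighted loss or an estimating equation. We show that one ordinary posterior can be coherent, robust and efficient. We first characterize the sample-level likelihoods whose score is unbiased under every weight mechanism. They are the exponential tilts in the design weight, and their scores are the orthogonalized scores of \citet{mkc2026}. We then place an explicit prior on these likelihoods, depending on neither the data nor the sample size. For a regular parametric analytic model and bounded weights, the posterior satisfies a Bernstein--von Mises theorem uniformly over all measurable weight mechanisms and over a class of dependent designs. Under Poisson sampling its credible intervals have asymptotically exact coverage, uniformly over all mechanisms, and it attains the semiparametric efficiency bound at each one. No smoothness of the mechanism, cross-fitting, bootstrap or variance correction is needed. Coverage stays exact after an ignorable dependent first stage, and it is conservative under stratified sampling with undisclosed strata.
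\end{abstract}

\section{Introduction}

When units are selected with probabilities that depend on the response, a model fitted directly to the sample describes the wrong distribution \citep{pkr1998}. A frequentist can correct for this by attaching the design weights to an estimating equation, without saying how the weights arose. Bayes' rule needs a likelihood, and the likelihood of the sample involves the conditional law of the weight given the covariates and the response. We call this law the \emph{weight mechanism}. It reflects design variables that the analyst seldom sees, and there is little reason to expect it to be parametric or even smooth.

The Bayesian literature has taken two routes. The first models the mechanism \citep{si2015,novelo2019}. The posterior is then coherent, meaning that it comes from Bayes' rule in a generative model, but its validity rests on that model. The second uses a substitute for the likelihood: a weighted pseudo-likelihood, with or without a later adjustment \citep{savitsky2016,williams2021}, a normal approximation \citep{wang2018}, or an exponentially tilted empirical likelihood \citep{yiu2020}. The closest work to ours is \citet{mkc2026}, who develop one procedure on each route. Their Procedure~I is coherent and can be badly biased under a wrong weight model. Their Procedure~II bootstraps an orthogonalized score. It is robust, and with a consistent cross-fitted regression it reaches the efficiency bound of \citet{mtk2025}, but it is not the posterior of a likelihood. The theory for both assumes Poisson sampling.

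We show that the analyst need not choose between the two routes. The first step is a likelihood. Multiply any working sample-level density by $\exp\{w\,t(x,y)\}$, where $w$ is the weight. Exactly one function $t$ makes the result a sample-level density for a given population model. The score of the resulting family has the form used by Procedure~II, and its expected log-likelihood is maximized at the true parameter under every mechanism (Proposition~\ref{prp:tilt}). No other sample-level likelihood has a score that is unbiased under every mechanism (Proposition~\ref{prp:converse}).

An unbiased score centers a posterior but does not give it the right spread. The second step, and our main result, is a prior under which Bayes' rule also finds the right spread (Theorem~\ref{thm:main}). Under Poisson sampling, coverage converges to the nominal level uniformly over all mechanisms on a bounded range. These include discrete weights and weights that are arbitrary measurable functions of the data. At each mechanism the posterior is efficient. Its normal approximation also holds under stratified, rejective and two-stage designs. We know of no earlier coherent posterior under informative sampling that has been shown to be uniformly calibrated, or to be efficient without restrictions on the mechanism.

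Uniform validity without smoothness is the criterion by which \citet{robins1997} criticized Bayesian methods in problems with known selection probabilities. \citet{ritov2014} show that natural priors fail it and that tailored priors can recover optimal rates. Semiparametric Bernstein--von Mises theorems such as those of \citet{bickel2012} and \citet{ray2020} concern a fixed truth, under conditions usually verified through smoothness. Our proof needs no rate of convergence to the true mechanism. It compares the posterior with the best working model at a given resolution, and shows that the first-order conditions for that model force the information identity.

Several ingredients have precedents. The tilt is an information projection \citep{csiszar1975}. Its robustness is analogous to that of linear exponential families in mean models \citep{gmt1984}, and \citet{rathouz2009} tilt an unknown baseline to match a mean model. The tilted family resembles the universal least favorable submodels of \citet{vdl2016}. \citet{norets2015} showed that a misspecified normal likelihood with a flexible variance function gives an efficient posterior in linear regression. The orthogonalized score and the efficiency bound are due to \citet{mtk2025} and \citet{mkc2026}.

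Section~\ref{sec:setup} fixes notation and assumptions. Section~\ref{sec:tilt} constructs the likelihood, and Section~\ref{sec:post} gives the prior and the main theorem. Section~\ref{sec:complex} treats coverage under dependent designs, and Section~\ref{sec:concl} lists limitations. All proofs are in the appendices.

\section{Basic Setup}
\label{sec:setup}

The data arise in two phases.
\begin{enumerate}
\item A population $(X_i,Y_i,W_i)$, $i=1,\dots,N$, is drawn independently from a common law. The covariate $X$ has an unknown law $G$. Given $X=x$, the response has density $f_{\theta_0}(y\mid x)$ with respect to a $\sigma$-finite measure, written $dy$. Both take values in Euclidean spaces. Given $(X,Y)$, the weight $W$ follows an unknown Markov kernel $H$, the weight mechanism.
\item Inclusion indicators $I_i$ are drawn with $P(I_i=1\mid\mathcal F_N)=1/W_i$, where $\mathcal F_N$ contains the population values and any other design variables. We observe $(x_i,y_i,w_i)$ for $i\in A=\{i:I_i=1\}$.
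\end{enumerate}
The design is \emph{Poisson} if the $I_i$ are independent given $\mathcal F_N$. We write $E_p$ for the population expectation and $E_s(g)=E_p(g/W)/E_p(1/W)$ for the sample-level expectation. The symbol $E_\theta(\cdot\mid x)$ denotes integration against $f_\theta(\cdot\mid x)$, and $\|\cdot\|_r$ is the $L_r$ norm under the population law. Put $S_\theta=\partial_\theta\log f_\theta$ and $\bar f=\sup_{\theta\in\Theta}f_\theta$. We assume the following.

\begin{enumerate}[label=(A\arabic*)]
\item The set $\Theta\subset\mathbb R^d$ is compact and convex with nonempty interior. The density $f_\theta$ is positive and twice continuously differentiable in $\theta$. There is a function $F(x,y)\ge1$ with $|\log f_\theta|+|S_\theta|+\|\partial_\theta S_\theta\|\le F$ on $\Theta$, such that $B(x)=\int F^4\bar f\,dy$ is finite and $\int B^2\,dG<\infty$.
\item Distinct values of $\theta$ give distinct laws of $(X,Y)$, and the population Fisher information is nonsingular on $\Theta$.
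\item The weights satisfy $1\le W\le b$ for a known $b>1$.
\item For a constant $\kappa$ and all $a\in\mathbb R^N$,
\[
E\Bigl[\exp\Bigl\{\sum_{i=1}^N a_i(I_i-1/W_i)\Bigr\}\Bigm|\mathcal F_N\Bigr]\le\exp\Bigl(\kappa\sum_{i=1}^Na_i^2\Bigr).
\]
\end{enumerate}
Conditions (A1) and (A2) hold for Gaussian linear and logistic regression on compact parameter sets, when $X$ has moments of all orders and a nonsingular second moment matrix. Poisson sampling satisfies (A4) with $\kappa=1/8$ by Hoeffding's lemma; Section~\ref{sec:complex} gives dependent examples. Apart from (A3), nothing is assumed about $H$.

A population-level weight density $h(w\mid x,y)$ generates the sample-level density
\begin{equation}
p(y,w\mid x)=\frac{w^{-1}f_\theta(y\mid x)\,h(w\mid x,y)}{\iint v^{-1}f_\theta(y'\mid x)\,h(v\mid x,y')\,dv\,dy'} .
\label{eq:sample}
\end{equation}
Under Poisson sampling, the product of these densities over $A$ is the exact likelihood given $A$ and the sampled covariates. Procedure~I of \citet{mkc2026} uses it with a parametric $h$ that is free of $\theta$.

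Their Procedure~II starts from a positive smoothing factor $q(x,y)$ and the orthogonalized score
\begin{equation}
\psi_q=q\,(S_\theta-m_q),\qquad m_q(x)=\frac{E_\theta(qS_\theta\mid x)}{E_\theta(q\mid x)},
\label{eq:psi}
\end{equation}
which satisfies $E_\theta(\psi_q\mid x)=0$. Unless indicated otherwise we evaluate it at $\theta_0$. Under Poisson sampling, the root of $\sum_{i\in A}w_i\psi_q(x_i,y_i)$ has asymptotic variance $\Sigma_q/N$, where
\[
\Sigma_q=A_q^{-1}V_qA_q^{-1},\qquad A_q=E_p\{q\,(S_{\theta_0}-m_q)^{\otimes2}\},\qquad V_q=E_p(W\psi_q^{\otimes2}).
\]
The choice $q\equiv1$ gives the design-based pseudo maximum likelihood estimator. At $\bar\pi=1/E_p(W\mid X,Y)$ we have $A_{\bar\pi}=V_{\bar\pi}$. The matrix $A_{\bar\pi}^{-1}$ is the semiparametric efficiency bound when $G$, $H$ and $N$ are unknown (\citealp{mtk2025}; \citealp[Proposition~2]{mkc2026}).

\section{A weight-tilted sample likelihood}
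\label{sec:tilt}

\subsection{The construction}

The bias of Procedure~I comes from holding $h$ fixed while $\theta$ moves. We hold a different object fixed. Let $\eta(x,y,w)$ be measurable, and continuous in $w\in[1,b]$; we call it the \emph{baseline}. Define
\begin{equation}
p_{\theta,\eta}(y,w\mid x)=\exp\{\eta(x,y,w)+w\,t_{\theta,\eta}(x,y)\},
\label{eq:tilt}
\end{equation}
where $t_{\theta,\eta}(x,y)$ and a positive function $\nu_{\theta,\eta}(x)$ solve
\begin{equation}
\int_1^b w\,p_{\theta,\eta}(y,w\mid x)\,dw=\nu_{\theta,\eta}(x)f_\theta(y\mid x),\qquad \iint p_{\theta,\eta}(y,w\mid x)\,dw\,dy=1 .
\label{eq:constraints}
\end{equation}
The first equation says that weighting the sample recovers the analytic model. The second normalizes the density. Put
\[
h_{\theta,\eta}=\frac{w\,p_{\theta,\eta}}{\nu_{\theta,\eta}f_\theta},\qquad q_{\theta,\eta}(x,y)=\Bigl\{\int_1^b w\,h_{\theta,\eta}(w\mid x,y)\,dw\Bigr\}^{-1}.
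\]

\begin{prp}[A coherent likelihood with an orthogonalized score]
\label{prp:tilt}
Assume (A1) and (A3). For every baseline $\eta$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Coherence.)} Equations (\ref{eq:constraints}) have a unique solution, and $1\le\nu_{\theta,\eta}\le b$. The function $h_{\theta,\eta}$ is a weight density, and $p_{\theta,\eta}$ is the sample-level density (\ref{eq:sample}) generated by $f_\theta$ and $h_{\theta,\eta}$.
\item \emph{(Score.)} We have $\partial_\theta\log p_{\theta,\eta}=w\,\psi_{\theta,\eta}$, where $\psi_{\theta,\eta}$ is (\ref{eq:psi}) at $\theta$ with $q=q_{\theta,\eta}$.
\item \emph{(Global robustness.)} Under every weight mechanism $H$,
\[
E_s\log\frac{p_{\theta_0,\eta}}{p_{\theta,\eta}}\ \ge\ \frac1{8b^2}\int\Bigl(\int|f_\theta-f_{\theta_0}|\,dy\Bigr)^2dG .
\]
\end{enumerate}
\end{prp}

Appendix~\ref{app:tilt} contains the proof, which also shows that evaluating the likelihood requires only integration and monotone scalar equations. Up to a term free of $\theta$, the log-likelihood is $\sum_{i\in A}w_i\,t_{\theta,\eta}(x_i,y_i)$. This is a Horvitz--Thompson sum, so its expectation does not involve $H$.

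The construction restricts only how the weight model moves with $\theta$. Any positive density $p$ of the form (\ref{eq:sample}) that is continuous in $w$ belongs to such a family: take $\eta=\log p$.

\subsection{Necessity of the tilt}

\begin{prp}[Characterization of robust likelihoods]
\label{prp:converse}
For $\theta$ in the interior of $\Theta$, let $p_\theta$ be a positive density of the form (\ref{eq:sample}), in which $h$ may depend on $\theta$. Suppose it is continuous in $w\in[1,b]$ and continuously differentiable in $\theta$. Suppose also that $\partial_\theta\log p_{\theta_0}$ is integrable with $E_s(\partial_\theta\log p_{\theta_0})=0$ for every interior $\theta_0$ and every $H$ satisfying (A3). Then there is a baseline $\eta$ such that, for each interior $\theta$, $p_\theta=p_{\theta,\eta}$ for almost every $(x,y)$.
\end{prp}

Appendix~\ref{app:converse} gives the proof. A robust likelihood must therefore let the weight model depend on $\theta$, and the form of the dependence is forced.

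\begin{remark}[An offset that makes the Gamma weight regression robust]
In their application, \citet{mkc2026} give the sampled weights a Gamma distribution on $(0,\infty)$ with a log-linear mean $\mu_0(x,y)$. Let $a$ be its shape, and replace $\mu_0$ by $\mu_\theta$, where
\[
\log\mu_\theta=\log\mu_0+\frac{\log f_\theta(y\mid x)}{a+1}-\frac{\log c_\theta(x)}{a},\qquad c_\theta(x)=\int\frac{a}{\mu_0}\,f_\theta^{a/(a+1)}\,dy .
\]
We assume $c_\theta$ is finite; for Gaussian $f_\theta$ it has a closed form. The sample-level density of $y$ is proportional to $f_\theta/\mu_\theta$, and multiplying by the Gamma density gives
\[
p_\theta(y,w\mid x)=(a/\mu_0)^{a+1}\,w^{a-1}\exp(-aw/\mu_\theta)/\Gamma(a).
\]
This is a tilt with $t_\theta=-a/\mu_\theta$. The equality in (\ref{eq:KL}) below uses only (\ref{eq:tilt}) and (\ref{eq:constraints}), so $\theta_0$ maximizes the expected log-likelihood under every mechanism, bounded or not.
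\end{remark}

\section{A coherent posterior that calibrates itself}
\label{sec:post}

\subsection{The prior}

With the baseline fixed, the posterior variance is governed by $A_q^{-1}$ and the sampling variance by $\Sigma_q$, where $q=q_{\theta_0,\eta}$. In general they differ. We remove the difference by putting a prior on $\eta$.

Let $\mathcal X_K$ and $\mathcal Y_K$, $K\ge1$, be Borel partitions of the covariate and response spaces. Each sequence starts from the trivial partition, splits at most one cell in two at each step, and generates the Borel $\sigma$-field. Let $\cC_K$ be the product partition, which has at most $K^2$ cells. For $K\ge2$ define
\[
\cE_K=\Bigl\{\eta=\sum_{j=0}^K\gamma_j(x,y)\,(w/b)^j:\ \gamma_j\text{ is constant on the cells of }\cC_K,\ |\gamma_j|\le K\Bigr\}.
\]
Given $K$, the cell values of the $\gamma_j$ are independent and uniform on $[-K,K]$. Independently of $(K,\eta)$, the parameter $\theta$ has any continuous positive prior density $\varpi$ on $\Theta$. We allow two choices for $K$.
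\begin{itemize}
\item[(F)] \emph{A fixed prior.} The probability of $K=j$ is proportional to $\exp(-j!)$ for $j\ge2$. For use in the theorem, let $k=k_N$ be the largest integer with $k!\le N$.
\item[(S)] \emph{A sieve.} The resolution is a deterministic $K=k=k_N$, with $k_N\to\infty$ and $\log k_N=o(\log N)$.
\end{itemize}
Choice (F) depends on neither the sample size nor the data. In both cases the posterior is given by Bayes' rule,
\begin{equation}
\Pi(d\theta,d\eta\mid\data)\ \propto\ \prod_{i\in A}p_{\theta,\eta}(y_i,w_i\mid x_i)\,\varpi(\theta)\,d\theta\,\Pi(d\eta).
\label{eq:posterior}
\end{equation}
The likelihood is continuous in the weights, so (\ref{eq:posterior}) is defined whether or not the true weights have a density.

\subsection{Asymptotic validity}

Fix $G$ and a compact subset $\Theta_0$ of the interior of $\Theta$. \emph{Uniformly} will mean uniformly over $\theta_0\in\Theta_0$, all mechanisms satisfying (A3), and all designs satisfying (A4) with a given $\kappa$. Define
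\[
\bar\pi_K=\frac1{E_p(W\mid\cC_K)},\qquad \hat\theta_q=\theta_0+\frac1N A_q^{-1}\sum_{i\in A}w_i\,\psi_q(x_i,y_i).
\]
The centering $\hat\theta_q$ has expectation exactly $\theta_0$ under every mechanism and design.

\begin{theorem}[Uniform calibration and efficiency of a coherent posterior]
\label{thm:main}
Assume (A1)--(A4), use prior (F) or (S), and let $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item \emph{(Uniform Bernstein--von Mises property.)} Uniformly,
\begin{equation}
E\,\Bigl\|\Pi(\theta\in\cdot\mid\data)-\mathrm N\bigl(\hat\theta_{\bar\pi_k},\,N^{-1}A_{\bar\pi_k}^{-1}\bigr)\Bigr\|_{\rm TV}\to0 .
\label{eq:bvm}
\end{equation}
The posterior contracts at $\theta_0$ at the rate $N^{-1/2}$, also uniformly.
\item \emph{(Uniform calibration.)} Under Poisson sampling, for every $a\in\mathbb R^d\setminus\{0\}$, the equal-tailed $1-\alpha$ credible interval $J_N$ for $a^\top\theta$ satisfies
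\[
\sup_{\theta_0\in\Theta_0}\ \sup_H\ \bigl|P(a^\top\theta_0\in J_N)-(1-\alpha)\bigr|\to0 .
\]
\item \emph{(Efficiency.)} For every fixed $(\theta_0,H)$, (\ref{eq:bvm}) holds with $\bar\pi$ in place of $\bar\pi_k$. Under Poisson sampling the posterior therefore attains the semiparametric efficiency bound at every mechanism. Moreover, $A_{\bar\pi_k}^{-1}\preceq\Sigma_q+o(1)$ uniformly, for each fixed factor $q$ bounded away from zero and infinity.
\item \emph{(Recovery of the mechanism.)} For bounded measurable $g$ and continuous $\varphi$, the posterior of $\iiint g(x,y)\varphi(w)f_\theta h_{\theta,\eta}\,dw\,dy\,dG$ concentrates at $E_p\{g(X,Y)\varphi(W)\}$, uniformly.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:main} is devoted to the proof. Part (b) allows the mechanism to change with $N$ and to oscillate too finely for $\bar\pi$ to be learned. The posterior then works with the coarser factor $\bar\pi_k$ and reports the correct uncertainty for that factor. By part (c) with $q\equiv1$, its variance is still asymptotically no larger than that of the design-based estimator. Part (d) shows that the generative model is itself fitted consistently.

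Calibration comes from the terms in $w^2$. Their likelihood equations set the cell averages of $1/q_{\theta_0,\eta}$ approximately equal to those of $W$. This makes $V_q$ close to $A_q$ however $H$ behaves inside the cells. The partitions are refined one split at a time so that adjacent resolutions give nearly the same answer. The data-driven choice of $K$ under (F) then has no first-order effect on coverage.

\section{Coverage under dependent designs}
\label{sec:complex}

Condition (A4) holds with $\kappa=1/4$ whenever the indicators are negatively associated given $\mathcal F_N$. To see this, separate the positive and negative $a_i$, and apply the Cauchy--Schwarz inequality and Hoeffding's lemma. This covers simple random, rejective, Sampford and pivotal sampling \citep{branden2012} and their stratified versions. A noninteger expected sample size is handled by adding a dummy unit, which rounds the size at random.

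Conditioning on the first stage gives $\kappa=(M+1)/4$ for two-stage designs that are negatively associated at each stage and have clusters of at most $M$ units. Strata and clusters may be formed from the population values in any way. Under all these designs the likelihood is a working one, and Theorem~\ref{thm:main}(a) applies. Coverage then depends on the design variance of $\hat\theta_{\bar\pi_k}$. We settle two cases.

\begin{prp}[Exact and conservative coverage]
\label{prp:designs}
Assume (A1)--(A3) and use prior (F) or (S).
\begin{enumerate}[label=(\alph*)]
\item \emph{(Ignorable first stage.)} Let $I_i=I_i'I_i''$. Suppose the vector $(I_i')$ depends on the population only through the covariates, has inclusion probabilities $\pi'(X_i)\ge1/W_i$, and satisfies (A4) with $\pi'(X_i)$ in place of $1/W_i$. Given the population and $(I_i')$, let the $I_i''$ be independent Bernoulli variables with means $1/\{W_i\pi'(X_i)\}$. Then the conclusion of Theorem~\ref{thm:main}(b) holds.
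\item \emph{(Undisclosed strata.)} Let the population units carry stratum labels with finitely many values, drawn with $(X_i,Y_i,W_i)$ independently from a fixed joint law. Let $W=w_h$ in stratum $h$, which has $N_h$ units. Draw independent simple random samples of sizes $N_h/w_h$, randomly rounded. Then the limiting coverage of $J_N$ is at least $1-\alpha$.
\end{enumerate}
\end{prp}

See Appendix~\ref{app:designs} for the proof. Part (a) adapts a conditioning argument that \citet{chiba2026} use for noninformative designs. Part (b) does not require the labels to be observed, and the strata may depend on the response. This is the situation of the Canadian Workforce data analyzed by \citet{mkc2026}, which their Poisson theory does not cover.

\section{Concluding remarks}
\label{sec:concl}

Coherence and robustness are compatible under informative sampling. The score of Procedure~II is the score of a normalized likelihood, provided the weight model moves with $\theta$ as in (\ref{eq:tilt}). A prior on the baseline then yields uniform calibration and efficiency at every mechanism. The posterior uses the weights because $\theta$ and the mechanism $h_{\theta,\eta}$ are dependent a priori, in keeping with the argument of \citet{robins1997}.

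The results have limits. The analytic model must be correct, and the weights must be exact inverse inclusion probabilities with a known bound. Efficiency is proved at each mechanism, not uniformly. Under informative cluster sampling we obtain correct centering and the root-$N$ rate, but not calibration, which would require a model for the clusters. Finally, the theory is asymptotic and we report no numerical study. Prior (F) shows that one prior suffices for all sample sizes, but its resolution grows very slowly. Choice (S) is the more natural starting point for computation.

\appendix
\section*{Appendices}

Throughout, $c$ and $C$ denote positive constants that depend only on the analytic model, $G$, $b$, $\kappa$, $\Theta_0$ and $\varpi$. We write
\[
\ell_{\theta,\eta}=w^{-1}\log p_{\theta,\eta}=\eta/w+t_{\theta,\eta}.
\]

\section{Proofs for the tilted likelihood}

\subsection{Proof of Proposition~\ref{prp:tilt}}
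\label{app:tilt}

\emph{Step 1: existence and uniqueness.} For fixed $(x,y)$ put $\Lambda(t)=\int_1^be^{\eta+wt}dw$. Then $\Lambda\le\Lambda'\le b\Lambda$ and $\Lambda'\le\Lambda''\le b\Lambda'$. Hence $\Lambda'$ is an increasing bijection from $\mathbb R$ onto $(0,\infty)$. Let $T$ be its inverse and $\Xi=\Lambda\circ T$. We have
\begin{equation}
\Xi(0+)=0,\qquad \Xi'=(\Lambda'/\Lambda'')\circ T\in[1/b,1].
\label{eq:Xi}
\end{equation}
The first equation in (\ref{eq:constraints}) says that $t=T(\nu f_\theta)$. The second becomes
\begin{equation}
\int\Xi_{x,y}\{\nu f_\theta(y\mid x)\}\,dy=1 .
\label{eq:nu}
\end{equation}
By (\ref{eq:Xi}), the left side starts at zero and increases in $\nu$ with slope in $[1/b,1]$. It thus has a unique root, which lies in $[1,b]$. The first equation shows that $h_{\theta,\eta}$ integrates to one, and $p_{\theta,\eta}=\nu f_\theta h_{\theta,\eta}/w$ is (\ref{eq:sample}). This proves (a).

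\emph{Step 2: derivatives.} Move $\theta$ along a line and $\eta$ along a bounded direction $\zeta$. Denote derivatives by a dot and averages under $h_{\theta,\eta}$ by $\langle\cdot\rangle$, so that $\langle w\rangle=1/q$. At a fixed argument $u$, the derivative of $\Xi(u)$ in the direction $\zeta$ is at most $2u\|\zeta\|_\infty$ in absolute value. The partial derivatives of the integrand in (\ref{eq:nu}) are therefore continuous and dominated by a multiple of $F\bar f$. By the implicit function theorem, $\nu$ and $t$ are continuously differentiable. Differentiating (\ref{eq:constraints}) and the definition of $q$ gives
\begin{equation}
\begin{gathered}
\dot t=q\bigl(\dot f/f+\dot\nu/\nu-\langle\zeta\rangle\bigr),\qquad
E_\theta\bigl(\dot t+\langle\zeta/w\rangle\bigm|x\bigr)=0,\\
-\dot q/q^2=\mathrm{Cov}_h(w,\ \zeta+w\dot t\,).
\end{gathered}
\label{eq:deriv}
\end{equation}
With $\zeta=0$, the first two identities yield $\partial_\theta\log\nu=-m_q$ and $\partial_\theta t=q(S_\theta-m_q)$. This proves (b).

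\emph{Step 3: a divergence identity.} Fix $x$. Let unprimed and primed symbols refer to two pairs $(\theta,\eta)$ and $(\theta',\eta')$. Since $\nu fh=wp$,
\begin{equation}
\iint(\ell-\ell')fh\,dw\,dy=\frac{\mathrm{KL}(p\,\|\,p')}{\nu}\ \ge\ \frac1{8b^2}\Bigl(\iint|fh-f'h'|\,dw\,dy\Bigr)^2 .
\label{eq:KL}
\end{equation}
For the inequality, let $\delta=\iint|p-p'|$. Both $\iint|\nu fh-\nu'f'h'|$ and $|\nu-\nu'|$ are at most $b\delta$, so $\nu\iint|fh-f'h'|\le2b\delta$. Now use Pinsker's inequality $\mathrm{KL}\ge\delta^2/2$ and $\nu\ge1$.

Take the pairs $(\theta_0,\eta)$ and $(\theta,\eta)$. Then $\ell-\ell'=t_{\theta_0,\eta}-t_{\theta,\eta}$ is free of $w$, so under every $H$,
\begin{equation}
E_p(\ell_{\theta_0,\eta}-\ell_{\theta,\eta})\ge\frac1{8b^2}\int\Bigl(\iint|f_{\theta_0}h_{\theta_0,\eta}-f_\theta h_{\theta,\eta}|\,dw\,dy\Bigr)^2dG .
\label{eq:proper}
\end{equation}
The inner double integral is at least $\int|f_{\theta_0}-f_\theta|\,dy$. The left side of (c) equals the left side of (\ref{eq:proper}) divided by $E_p(1/W)\le1$. This proves (c). \qed

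\subsection{Proof of Proposition~\ref{prp:converse}}
\label{app:converse}

Put $u_\theta=w^{-1}\partial_\theta\log p_\theta$. The hypothesis says that $E_p\{u_{\theta_0}(X,Y,W)\}=0$ for every $H$. Fix $w,w'\in[1,b]$ and a Borel set $D$. Apply the hypothesis to the mechanism with $W=w$ on $D$ and $W=w'$ elsewhere, and subtract the case $W\equiv w'$. This gives
\[
E_p\bigl[1_D(X,Y)\{u_{\theta_0}(X,Y,w)-u_{\theta_0}(X,Y,w')\}\bigr]=0 .
\]
Since $D$ is arbitrary and $f_{\theta_0}>0$, the difference vanishes $dy\,dG$-almost everywhere.

Fix an interior $\theta_1$ and integrate along the segment from $\theta_1$ to $\theta$. By Fubini's theorem, for almost every $(x,y)$ the function $w^{-1}\log(p_\theta/p_{\theta_1})$ takes the same value at all rational $w$. By continuity it is free of $w$. So $p_\theta$ has the form (\ref{eq:tilt}) with $\eta=\log p_{\theta_1}$. It satisfies (\ref{eq:constraints}) because it has the form (\ref{eq:sample}), and the uniqueness in Step~1 above completes the proof. \qed

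\section{Proofs for the posterior}
\label{app:main}

Let $\bar P$ be the finite measure $\bar f\,dy\,dG$, which bounds the law of $(X,Y)$ for every $\theta_0$. Put $F_*=F+B^{1/4}$. Since $1\le\int\bar f\,dy\le B$, we have
\[
\int F_*^4\,d\bar P\le16\int B^2dG<\infty,\qquad E_\theta(F_*^j\mid x)\le CB(x)^{j/4}\quad(1\le j\le4).
\]
Define $\PN g=N^{-1}\sum_{i\in A}w_i\,g(x_i,y_i,w_i)$ and $\GN=\sqrt N(\PN-E_p)$. The log-likelihood is $N\PN\ell_{\theta,\eta}$. A single subscript $\eta$ means evaluation at $(\theta_0,\eta)$, and $A_\eta$ stands for $A_{q_\eta}$.

\subsection{Preliminary bounds}

\begin{lemma}
\label{lem:smooth}
Let $\eta,\eta'$ be bounded baselines, and let $q,q'$ take values in $[1/b,1]$.
\begin{enumerate}[label=(\roman*)]
\item We have $|\ell_{\theta,\eta}-\ell_{\theta,\eta'}|\le C\|\eta-\eta'\|_\infty$, $|\psi_{\theta,\eta}|\le CF_*$, and
\[
|\psi_{\theta,\eta}-\psi_{\theta',\eta'}|\le CF_*^2|\theta-\theta'|+CF_*\|\eta-\eta'\|_\infty .
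\]
\item The eigenvalues of $A_q$ lie in $[c,C]$, and $\|A_q-A_{q'}\|+\|\psi_q-\psi_{q'}\|_2\le C\|q-q'\|_1^{1/4}$.
\item With $u=\theta-\theta_0$,
\[
\bigl|E_p(\ell_{\theta,\eta}-\ell_\eta)+\tfrac12u^\top A_\eta u\bigr|\le C|u|^3,\qquad E_p(\ell_{\theta,\eta}-\ell_\eta)\le-c|u|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $|m_q|\le bB^{1/4}$, we have $|\psi_q|\le CF_*$. In (\ref{eq:deriv}) with $\theta$ fixed, the first two identities give $|\dot\nu/\nu|\le2b\|\zeta\|_\infty$ and $|\dot t|\le3b\|\zeta\|_\infty$. The third then gives $|\dot q|\le C\|\zeta\|_\infty$. With $\eta$ fixed it gives $|\partial_\theta q|\le C|\psi_{\theta,\eta}|\le CF_*$. Differentiating $m_q=\int q\,\partial_\theta f_\theta\,dy/\int qf_\theta\,dy$ gives the bounds $CB^{1/4}\|\zeta\|_\infty$ in the direction $\zeta$ and $CB^{1/2}$ in $\theta$. The product rule finishes the proof.

(ii) Write $S=S_{\theta_0}$. As $E_p(S\mid X)=0$, we have $A_q\succeq b^{-1}E_p(S-m_q)^{\otimes2}\succeq b^{-1}E_pS^{\otimes2}$. The last matrix is continuous in $\theta_0$ and nonsingular. Put $r=(q-q')(S-m_{q'})$. Then
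\[
\psi_q-\psi_{q'}=r-q\,E_p(r\mid X)/E_p(q\mid X),\qquad \|r\|_2\le C\|q-q'\|_4\le C\|q-q'\|_1^{1/4}.
\]
The remaining claims follow from $A_q=E_p(\psi_qS^\top)$.

(iii) Since $E_\theta(\psi_{\theta,\eta}\mid x)=0$,
\[
E_p\psi_{\theta,\eta}=-\iint\psi_{\theta,\eta}(f_\theta-f_{\theta_0})\,dy\,dG=-A_\eta u+O(|u|^2).
\]
Here we used (i) and $|f_\theta-f_{\theta_0}-u^\top Sf_{\theta_0}|\le|u|^2F^2\bar f$. Integrating $\partial_\theta\ell_{\theta,\eta}=\psi_{\theta,\eta}$ along the segment gives the first bound. With (ii), it gives the second for $|u|$ below a constant. For the remaining $u$, use (\ref{eq:proper}), identifiability, compactness, and the $L_1$ continuity of $\theta\mapsto f_\theta$.
\end{proof}

Write $\|g\|_{(N)}^2=N^{-1}\sum_{i=1}^N|g(X_i,Y_i,W_i)|^2$.

\begin{lemma}
\label{lem:max}
Let $U\subset[-R,R]^r$, and let the functions $g_u$, $u\in U$, satisfy $|g_u-g_v|\le L\|u-v\|_\infty$. Put $\sigma=E\sup_u\|g_u\|_{(N)}$. Then
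\[
E\sup_u|\GN g_u|\le C\bigl\{\sigma+(rR\,\|L\|_2\,\sigma)^{1/2}\bigr\}.
\]
The same bound holds for the ordinary empirical process of the $N$ population units. In particular, $E|\GN g|\le C\|g\|_2$.
\end{lemma}

\begin{proof}
It suffices to treat real-valued functions. Decompose
\[
\GN g=N^{-1/2}\sum_i(I_i-1/W_i)W_ig_i+N^{-1/2}\sum_i(g_i-E_pg).
\]
By (A3) and (A4), given $\mathcal F_N$ the first term is sub-Gaussian for the metric $C\|\cdot\|_{(N)}$. So is the second after symmetrization, which costs a factor of two \citep[Lemma~2.3.1]{vw1996}. A separable sub-Gaussian process $Z_u$ with packing numbers $D(\epsilon)$ satisfies
\[
E\sup_u|Z_u|\le E|Z_{u_0}|+C\int_0^\infty\sqrt{\log D(\epsilon)}\,d\epsilon
\]
\citep[Corollary~2.2.8]{vw1996}. Here
\[
\log D(\epsilon)\le r\log(1+2R\|L\|_{(N)}/\epsilon)\le2rR\|L\|_{(N)}/\epsilon,
\]
and $D(\epsilon)=1$ for $\epsilon>2\sup_u\|g_u\|_{(N)}$. Integrate, take expectations, and apply the Cauchy--Schwarz inequality.
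\end{proof}

\subsection{The best baseline at a given resolution}

Put $M(\eta)=E_p(\ell_\eta-\ell_0)$, where the subscript $0$ refers to $\eta=0$. The sets $\cE_K$ are increasing, compact, convex and symmetric, and $M$ is continuous. Let $\eta_K$ maximize $M$ over $\cE_K$, and put $M_K=M(\eta_K)\ge0$. Define $\rho(\eta,\eta')=E_p\int|h_\eta-h_{\eta'}|\,dw$, so that $\|q_\eta-q_{\eta'}\|_1\le b\,\rho(\eta,\eta')$.

\begin{lemma}
\label{lem:best}
The following hold, the limits being uniform in $\theta_0$ and $H$ as $K\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item $M_K\le C\log K$, and $M_K-M(\eta)\ge c\,\rho(\eta,\eta_K)^2$ for $\eta\in\cE_K$.
\item For $1\le j<K$ and every $\cC_K$-measurable $g$ with $|g|\le1$,
\[
\Bigl|E_p\Bigl[g\Bigl\{W^j-\int w^jh_{\eta_K}\,dw\Bigr\}\Bigr]\Bigr|\le Cb^{j+1}\frac{\log K}{K}.
\]
\item $\|q_{\eta_K}-\bar\pi_K\|_1\to0$.
\item $V_{\bar\pi_K}-A_{\bar\pi_K}\to0$.
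\item $\|\bar\pi_{K+1}-\bar\pi_K\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=f_{\theta_0}$ and $S=S_{\theta_0}$.

\emph{Step 1: the gain is logarithmic.} The function $\log\Lambda'$ has slope at least one, so $|t_0|\le C+|\log f|$. For $\eta\in\cE_K$, Lemma~\ref{lem:smooth}(i) then gives $|t_\eta|\le CK^2+|\log f|$. The function $w\mapsto\log p_\eta$ is Lipschitz with constant $\lambda=K^3+|t_\eta|$. Hence, for every $w$,
\[
bf\ge\int_1^bp_\eta(y,v\mid x)\,dv\ge p_\eta(y,w\mid x)\int_0^{(b-1)/2}e^{-\lambda s}ds .
\]
Thus $p_\eta\le C(1+\lambda)f$, and
\[
\ell_\eta-\ell_0\le\log^+p_\eta+|t_0|\le C(\log K+|\log f|).
\]
This bound is free of $w$, so $M_K\le C\log K$ under every $H$.

\emph{Step 2: first-order conditions.} Define the linear functional
\[
D_\eta(\zeta)=E_p\Bigl\{\frac{\zeta(X,Y,W)}{W}-\int\frac{\zeta(X,Y,w)}{w}\,h_\eta(w\mid X,Y)\,dw\Bigr\}.
\]
The difference $t_\eta-t_{\eta'}$ is free of $w$, so it has the same mean under $H$ and under $h_\eta$. By (\ref{eq:KL}),
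\begin{equation}
M(\eta)-M(\eta')=D_\eta(\eta-\eta')+\mathcal K(\eta,\eta'),\qquad \mathcal K(\eta,\eta')=\int\frac{\mathrm{KL}(p_\eta\|p_{\eta'})}{\nu_\eta}\,dG ,
\label{eq:bregman}
\end{equation}
and Jensen's inequality gives $\mathcal K\ge c\rho^2$. With $\xi=\log(p_\eta/p_{\eta'})$ we have $\mathrm{KL}=\iint(e^{-\xi}-1+\xi)p_\eta$. Lemma~\ref{lem:smooth}(i) then shows that $\mathcal K=O(\|\eta-\eta'\|_\infty^2)$ as $\eta'\to\eta$.

For $\eta\in\cE_K$, apply (\ref{eq:bregman}) to $\eta_K$ and $\eta_K+s(\eta-\eta_K)$, and let $s\downarrow0$. Maximality gives $D_{\eta_K}(\eta_K-\eta)\ge0$. Applying (\ref{eq:bregman}) to $(\eta_K,\eta)$ now completes (i). Applying it to $(\eta_K,0)$ gives
\[
D_{\eta_K}(\eta)\le D_{\eta_K}(\eta_K)\le M_K\le C\log K\qquad(\eta\in\cE_K).
\]
The choice $\eta=\pm Kg\,(w/b)^{j+1}$ proves (ii).

\emph{Step 3: the analytic model is nearly constant on cells.} Let $Z=(X,Y)$ have the population law. Given its cell in $\cC_K$, let $Z'=(X',Y')$ be a conditionally independent copy. Put
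\begin{align*}
\Omega_K={}&|\log f(Z)-\log f(Z')|+|S(Z)-S(Z')|\\
&+\int|f(y\mid X)-f(y\mid X')|\,dy+\int|\partial_\theta f(y\mid X)-\partial_\theta f(y\mid X')|\,dy .
\end{align*}
We claim that $\sup_{\theta_0}E\Omega_K\to0$. This quantity does not involve $H$.

The mean of each of the first two terms is at most twice the $L_1(\bar P)$ distance from the function concerned to the $\cC_K$-measurable functions. The mean of each of the last two is at most twice the $L_1(dy\,dG)$ distance to the functions that depend on $x$ only through its cell in $\mathcal X_K$. In both cases the subspaces increase and have dense union. By dominated convergence, the four functions range over compact sets as $\theta_0$ varies. The distances therefore tend to zero uniformly, which proves the claim.

\emph{Step 4: proof of (iii).} Let $\eta\in\cE_K$. Since $X$ and $X'$ share a cell, $\Xi_{X,y}=\Xi_{X',y}$ for every $y$. Comparing (\ref{eq:nu}) at $X$ and $X'$ and using (\ref{eq:Xi}) gives
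\[
b^{-1}|\nu_\eta(X)-\nu_\eta(X')|\le b\int|f(y\mid X)-f(y\mid X')|\,dy .
\]
Within a cell of $\cC_K$, $1/q_\eta$ is a single function of $\log(\nu_\eta f)$. Its derivative is $\mathrm{Var}_h(w)/\langle w\rangle\le b$. Hence $|1/q_\eta(Z)-1/q_\eta(Z')|\le C\Omega_K$, with $C$ free of $\eta$, and
\[
\|1/q_\eta-E_p(1/q_\eta\mid\cC_K)\|_1\le C\,E\Omega_K .
\]
Part (ii) with $j=1$ gives $\|E_p(1/q_{\eta_K}\mid\cC_K)-1/\bar\pi_K\|_1\le C\log K/K$. Together these prove (iii).

\emph{Step 5: proof of (iv).} Set $\bar\pi_K=1$ on null cells, and write $\psi=\psi_{\bar\pi_K}$ and $m=m_{\bar\pi_K}$. The variable $W-1/\bar\pi_K$ has mean zero on each cell, so
\begin{equation}
\|V_{\bar\pi_K}-A_{\bar\pi_K}\|=\bigl\|E_p\{(W-1/\bar\pi_K)\psi^{\otimes2}\}\bigr\|\le b\,E\bigl\|\psi^{\otimes2}(Z)-\psi^{\otimes2}(Z')\bigr\| .
\label{eq:AV}
\end{equation}
We have $m=\int\bar\pi_K\,\partial_\theta f\,dy/\int\bar\pi_Kf\,dy$ and $\bar\pi_K(X,\cdot)=\bar\pi_K(X',\cdot)$. Therefore
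\[
|\psi(Z)-\psi(Z')|\le C\{1+|m(X')|\}\,\Omega_K,
\]
which tends to zero in probability, uniformly. The fourth moments of $\psi$ are uniformly bounded, so the right side of (\ref{eq:AV}) tends to zero.

\emph{Step 6: proof of (v).} The partition $\cC_{K+1}$ is generated by $\cC_K$ and at most two sets, one for each split. For each split take the piece of smaller $\bar P$-measure. Adjoining a set $D$ to a finite partition changes the conditional mean of $W$ by at most $2b\bar P(D)$ in $L_1$. Indeed, a cell divided into pieces of probabilities $a_1$ and $a_2$ contributes at most $2ba_1a_2/(a_1+a_2)$.

If $j$ splits in one sequence have both pieces of measure at least $\epsilon$, then there are $j+1$ disjoint sets of measure at least $\epsilon$. As $\bar P$ is finite, there are finitely many such splits. The measure of the smaller piece thus tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

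All bounds below are uniform. Put $\bar K=\lceil\log N\rceil$ under (F) and $\bar K=k$ under (S), so that $\bar K=N^{o(1)}$. An element of $\cE_K$ has at most $2K^3$ coefficients, each in $[-K,K]$. Changing each by at most $\delta$ changes $\eta$ by at most $2K\delta$ in supremum norm.

\emph{Step 1: uniform deviations.} By Lemmas~\ref{lem:smooth}(i) and~\ref{lem:max} and Markov's inequality, with probability tending to one the following hold for all $\eta\in\cE_{\bar K}$:
\begin{align}
|\GN(\ell_\eta-\ell_0)|+\sup_{\theta\in\Theta}|\GN\psi_{\theta,\eta}|&\le N^{1/20},\label{eq:dev1}\\
\sup_{|\theta-\theta_0|\le N^{-2/5}}|\GN(\psi_{\theta,\eta}-\psi_\eta)|&\le N^{-3/20}.\label{eq:dev2}
\end{align}
For (\ref{eq:dev1}), the quantities $r$, $R$, $\|L\|_2$ and $\sigma$ are all at most $N^{o(1)}$. For (\ref{eq:dev2}), $\sigma\le CN^{-2/5}$, so the expected supremum is at most $N^{-1/5+o(1)}$. Steps 2 and 3 take place on this event.

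\emph{Step 2: the posterior of $\theta$ given $\eta$.} Let $\eta\in\cE_{\bar K}$, $v=\sqrt N(\theta-\theta_0)$ and $\Delta_\eta=\GN\psi_\eta$. The log-likelihood ratio is
\[
\mathcal L_\eta(v)=N\PN(\ell_{\theta,\eta}-\ell_\eta)=v^\top\!\int_0^1\GN\psi_{\theta_0+s(\theta-\theta_0),\eta}\,ds+NE_p(\ell_{\theta,\eta}-\ell_\eta).
\]
By Lemma~\ref{lem:smooth}(iii), (\ref{eq:dev1}) and (\ref{eq:dev2}), for large $N$,
\begin{align*}
\mathcal L_\eta(v)&=v^\top\Delta_\eta-\tfrac12v^\top A_\eta v+O(N^{-1/20})&&\text{if }|v|\le N^{1/10},\\
\mathcal L_\eta(v)&\le-c|v|^2&&\text{if }|v|>N^{1/10}.
\end{align*}
Since $|\Delta_\eta|\le N^{1/20}$, the quadratic in the first line also obeys the second bound. The integral of its exponential is at least $c$. The ball $|v|\le N^{1/10}$ corresponds to points of $\Theta$, and on it $\varpi(\theta)/\varpi(\theta_0)\to1$. It follows that
\begin{equation}
\sup_{\eta\in\cE_{\bar K}}\bigl\|\Pi(v\in\cdot\mid\eta,\data)-\mathrm N(A_\eta^{-1}\Delta_\eta,A_\eta^{-1})\bigr\|_{\rm TV}\to0 .
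\label{eq:condbvm}
\end{equation}
It also follows that $\log\int e^{\mathcal L_\eta}\varpi\,d\theta=O(N^{1/10})$. With (\ref{eq:dev1}), the integrated likelihood therefore satisfies
\begin{equation}
Q(\eta):=\int\exp\{N\PN(\ell_{\theta,\eta}-\ell_0)\}\,\varpi(\theta)\,d\theta=\exp\{NM(\eta)+O(N^{11/20})\}.
\label{eq:Q}
\end{equation}

\emph{Step 3: the posterior of $\eta$.} Let $Q_K$ be the prior mean of $Q(\eta)$ given $K$, and let $K\le\bar K$. The coefficient vectors within $1/(NK)$ of that of $\eta_K$ have prior probability at least $(2NK^2)^{-2K^3}\ge\exp(-N^{o(1)})$. On that set $N\{M_K-M(\eta)\}\le C$. Hence
\begin{equation}
Q_K=\exp\{NM_K+O(N^{11/20})\}.
\label{eq:QK}
\end{equation}
Define the nonrandom sets
\[
\cN_K=\{\eta\in\cE_K:\ M(\eta)\ge M_K-2K^{-48}\}.
\]
By (\ref{eq:Q}) and (\ref{eq:QK}),
\begin{equation}
\Pi(\eta\notin\cN_K\mid K,\data)\le\exp(-2NK^{-48}+CN^{11/20})\to0 .
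\label{eq:within}
\end{equation}
Under (S), the posterior thus concentrates on $\cN_k$.

Under (F), put $k_0=k-48$. For large $N$ we have $2\le k_0$ and $k+1\le\bar K$. We treat three ranges of $K$.
\begin{itemize}
\item If $K>\bar K$, Lemma~\ref{lem:smooth}(i) gives $Q_K\le\exp(CNK^2)\,Q_2$. Since $N\le e^K$, these levels have total posterior probability at most $C\sum_{K>\bar K}\exp(Ce^KK^2-K!)\to0$.
\item If $k+2\le K\le\bar K$, then $K!\ge K(k+1)!>KN$. By (\ref{eq:QK}) and Lemma~\ref{lem:best}(i), $Q_K\le\exp(CN\log K)\,Q_2$. These levels have total posterior probability at most $C\sum_{K\ge k+2}\exp(CN\log K-KN)\to0$.
\item If $K\le k_0$, then $\cE_K\subset\cE_{k_0}$. Also $k_0!\le k!\,k_0^{-48}\le Nk_0^{-48}$. Comparison with level $k_0$ gives
\[
\Pi(K\le k_0,\ \eta\notin\cN_{k_0}\mid\data)\le C\exp(k_0!-2Nk_0^{-48}+CN^{11/20})\to0 .
\]
\end{itemize}
For the remaining levels use (\ref{eq:within}). The posterior concentrates on $\cN=\bigcup_{K=k_0}^{k+1}\cN_K$, a union of $50$ sets. Under (S), put $\cN=\cN_k$.

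\emph{Step 4: all baselines in $\cN$ give the same normal law.} Fix one of the levels $K$ in $\cN$, and put $g_\eta=\psi_\eta-\psi_{\eta_K}$ for $\eta\in\cN_K$. Lemma~\ref{lem:best}(i) gives $\rho(\eta,\eta_K)\le CK^{-24}$. Lemma~\ref{lem:smooth}(ii) then gives $\|g_\eta\|_2^2\le CK^{-12}$.

The functions $|g_\eta|^2$ are bounded by $CF_*^2$ and are Lipschitz in the coefficients with $L=CKF_*^2$. The population version of Lemma~\ref{lem:max} yields
\[
E\sup_{\cN_K}\|g_\eta\|_{(N)}^2\le CK^{-12}+N^{-1/2+o(1)}\le CK^{-12}.
\]
Now apply Lemma~\ref{lem:max} to $g_\eta$, with $r\le2K^3$, $R=K$, $L=CKF_*$ and $\sigma\le CK^{-6}$. We obtain
\[
E\sup_{\cN_K}|\Delta_\eta-\Delta_{\eta_K}|\le CK^{-1/2}\to0 .
\]
Since $|K-k|\le48$, Lemma~\ref{lem:best}(iii) and (v) give $\|q_{\eta_K}-\bar\pi_k\|_1\to0$. Put $\Delta=\GN\psi_{\bar\pi_k}$. By Lemmas~\ref{lem:smooth}(ii) and~\ref{lem:max},
\[
E\sup_{\cN}|\Delta_\eta-\Delta|\to0,\qquad \sup_{\cN}\|A_\eta-A_{\bar\pi_k}\|\to0,\qquad E|\Delta|\le C .
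\]
The normal laws in (\ref{eq:condbvm}) with $\eta\in\cN$ are therefore all within $o_p(1)$ of $\mathrm N(A_{\bar\pi_k}^{-1}\Delta,A_{\bar\pi_k}^{-1})$ in total variation. Averaging over the posterior of $\eta$ proves (\ref{eq:bvm}). The contraction rate follows from $E|\Delta|\le C$. This proves (a).

\emph{Step 5: calibration.} Let $\Phi$ be the standard normal distribution function. By (a),
\begin{equation}
\Pi(a^\top\theta\le a^\top\theta_0\mid\data)=\Phi\Bigl\{-\frac{a^\top A_{\bar\pi_k}^{-1}\Delta}{(a^\top A_{\bar\pi_k}^{-1}a)^{1/2}}\Bigr\}+o_p(1).
\label{eq:pivot}
\end{equation}
Under Poisson sampling, $\sqrt N\Delta$ is a sum of $N$ independent copies of $IW\psi_{\bar\pi_k}$. These have mean zero, variance $V_{\bar\pi_k}$ and uniformly bounded third moments. By Lemma~\ref{lem:best}(iv) and the Berry--Esseen theorem, the argument of $\Phi$ converges uniformly to a standard normal variable. So the left side of (\ref{eq:pivot}) is asymptotically uniform on $(0,1)$. The interval $J_N$ covers exactly when that left side lies in $[\alpha/2,1-\alpha/2]$. This proves (b).

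\emph{Step 6: efficiency.} For fixed $(\theta_0,H)$, martingale convergence gives $\|\bar\pi_k-\bar\pi\|_1\to0$. By Lemmas~\ref{lem:smooth}(ii) and~\ref{lem:max}, we may replace $\bar\pi_k$ by $\bar\pi$ in (\ref{eq:bvm}).

For a fixed factor $q$, the function $\psi_q^{\otimes2}$ ranges over a compact subset of $L_1(\bar P)$ as $\theta_0$ varies. It is thus uniformly approximable by $\cC_k$-measurable functions. As in (\ref{eq:AV}), $V_q=E_p(\psi_q^{\otimes2}/\bar\pi_k)+o(1)$. Put $U_1=\bar\pi_k^{-1/2}\psi_q$ and $U_2=\bar\pi_k^{1/2}(S_{\theta_0}-m_{\bar\pi_k})$. Then $E_p(U_1U_2^\top)=A_q$ and $E_p(U_2U_2^\top)=A_{\bar\pi_k}$. The matrix Cauchy--Schwarz inequality gives
\[
V_q+o(1)=E_p(U_1U_1^\top)\succeq A_qA_{\bar\pi_k}^{-1}A_q .
\]
Multiplying on both sides by $A_q^{-1}$ proves (c).

\emph{Step 7: recovery of the mechanism.} Denote the functional in (d) by $\chi(\theta,\eta)$. By (\ref{eq:proper}) and Lemma~\ref{lem:smooth}(i), $|\chi(\theta,\eta)-\chi(\theta_0,\eta)|=O(|\theta-\theta_0|^{1/2})$. For $\eta\in\cN_K$, the bound on $\rho$ gives $|\chi(\theta_0,\eta)-\chi(\theta_0,\eta_K)|=O(K^{-24})$. Finally, $\chi(\theta_0,\eta_K)-E_p\{g\varphi(W)\}\to0$ by Lemma~\ref{lem:best}(ii), after approximating $g$ in $L_1(\bar P)$ by bounded cell functions and $\varphi$ uniformly by polynomials. Part (d) follows from (a) and Step~3. \qed

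\subsection{Proof of Proposition~\ref{prp:designs}}
\label{app:designs}

(a) Conditioning on the first stage and using Hoeffding's lemma shows that (A4) holds with constant $\kappa+1/8$. Hence (\ref{eq:pivot}) holds. Write $\psi=\psi_{\bar\pi_k}$ and condition on all the pairs $(X_i,I_i')$. The terms $I_iW_i\psi(X_i,Y_i)$ are then independent, and they have mean zero because $E_p(\psi\mid X)=0$. The conditional variance of $\Delta$ is
\[
\frac1N\sum_{i=1}^N\frac{I_i'}{\pi'(X_i)}\,E_p(W\psi^{\otimes2}\mid X_i).
\]
By Lemma~\ref{lem:max} applied to the first stage, this equals $V_{\bar\pi_k}+O_p(N^{-1/2})$. The average conditional third absolute moment is $O_p(1)$. The Berry--Esseen theorem for independent summands, applied conditionally, completes the argument of Step~5.

(b) The design is negatively associated, so Theorem~\ref{thm:main}(c) applies and (\ref{eq:pivot}) holds with $\bar\pi$ in place of $\bar\pi_k$. Write $\psi=\psi_{\bar\pi}$, and let $P_h$ be the probability of stratum $h$. \citet{breslow2007} show that, under stratified simple random sampling with limiting sampling fractions $1/w_h$, $\GN\psi$ converges to a centered normal law with variance
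\[
\mathrm{Var}_p(\psi)+\sum_hP_h(w_h-1)\,\mathrm{Var}_p(\psi\mid h).
\]
Random rounding affects one unit per stratum and does not change this limit. Since $\mathrm{Var}_p(\psi\mid h)\preceq E_p(\psi^{\otimes2}\mid h)$, the variance is at most $E_p(W\psi^{\otimes2})=A_{\bar\pi}$. The argument of $\Phi$ in (\ref{eq:pivot}) is thus asymptotically centered normal with variance at most one, and the limiting coverage is at least $1-\alpha$. \qed

\end{document}
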